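\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainclosed}{Theorem~\ref{thm:main}}
\newtheorem*{mainbilliard}{Theorem~\ref{thm:billiard}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
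\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Ergodicity of geodesic flows and isospectrality]
{Ergodicity of geodesic flows and isospectrality of Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\alpha<\frac12$ we construct closed connected manifolds $M$
and $M'$ with Riemannian metrics of class $C^{1,\alpha}$ and well-defined
geodesic flows, isospectral for the Laplace operator on functions, such
that the geodesic flow of $M$ is ergodic while that of $M'$ has no dense
orbit. Sunada's method cannot produce such a pair. Our manifolds are
quotients of a torus bundle whose monodromy is a congruence subgroup of
$\SL(2,\Z)$, and their isospectrality comes from an arithmetic analogue
of the Hilbert transform. We also construct Dirichlet isospectral compact
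connected surfaces, with smooth metrics and piecewise geodesic boundaries,
exactly one of which has ergodic billiard flow.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The eigenvalues of the Laplace operator on a compact Riemannian manifold
are tied to its geodesic flow by the wave trace formula. In his survey of
the inverse spectral problem for manifolds with or without boundary,
S.~Zelditch asked whether they determine the dynamical type of this flow,
and he named two types: integrable and ergodic \cite[\S1.1]{Ze}.
D.~Schueth \cite{Sch08} settled the first case by exhibiting two
isospectral nilmanifolds of which only one has completely integrable
geodesic flow. This article concerns the second case, for which no
connected counterexample seems to have been known.

The two standard sources of isospectral manifolds are of no help here.
The torus action method \cite{Go}, \cite{Sch01} requires Killing fields.
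These give first integrals, so neither of the two flows is ergodic. This
applies in particular to the pair in \cite{Sch08}. Sunada's method
\cite{Su} produces quotients $G_1\backslash N$ and $G_2\backslash N$ by
almost conjugate subgroups of a finite group~$G$ of isometries. The flow
invariant $L^2$ functions on the unit tangent bundle of $N$ form a
$G$-module, and in any $G$-module the fixed spaces of $G_1$ and $G_2$ have
the same dimension. Hence both flows are ergodic or neither is.

We call a Riemannian metric of class $C^1$ on a closed manifold
\emph{regular} if every initial vector determines exactly one geodesic.
The geodesic flow is then a continuous flow which preserves the Liouville
measure. The spectrum is defined, as usual, by the Dirichlet energy. We
prove the following.

\begin{mainclosed}
For every $\alpha\in(0,\frac12)$ and in every sufficiently large dimension,
there exist closed connected isospectral manifolds $M,M'$ with regular
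metrics of class $C^{1,\alpha}$ such that the geodesic flow of $M$ is
ergodic, while that of $M'$ has two open ergodic components of
measure~$\frac12$.
\end{mainclosed}

The two manifolds are diffeomorphic and have a common Riemannian double
cover. If boundaries with corners are admitted, as in the classical examples of
isospectral drums, then we also obtain a counterexample with smooth metrics
in dimension two.

\begin{mainbilliard}
There exist Dirichlet isospectral compact connected surfaces $N,N'$, with
smooth metrics and piecewise geodesic boundaries, such that the billiard
flow of $N$ is ergodic and that of $N'$ is not.
\end{mainbilliard}

We do not settle the case of $C^\infty$ metrics on closed manifolds.
There our construction yields only an approximate statement; see
Remark~\ref{rem:smooth}.

Let us describe the idea behind Theorem~\ref{thm:main}. Consider a bundle
of flat two-tori whose monodromy group $\Gamma$ is the principal congruence
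subgroup of level three. The Laplace operator sees the action of $\Gamma$
on the lattice $\Z^2$ of Fourier modes of the fiber. The geodesic flow sees
its action on the plane $\R^2$ of momenta. On $\Z^2\setminus\{0\}$ there is
an odd $\Gamma$-invariant function with values~$\pm1$, defined by
congruences. It gives an operator which commutes with the Laplacian, and we
use it in the way in which C.~Gordon and J.~P.~Rossetti \cite{GR} use the
Hodge star on forms of middle degree. On $\R^2$, however, $\Gamma$ acts
ergodically, so this operator has no counterpart among the first integrals.

This leads to pairs $M,M'$ which stay isospectral under arbitrary conformal
changes of the metric on a certain base manifold. For each such change, the
unit cotangent bundle of $M'$ is separated by an invariant hypersurface. We
show that for a generic change the flow of $M$ is ergodic. The category
argument is that of Oxtoby and Ulam \cite{OU}, combined with generic
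uniqueness in the manner of Orlicz \cite{Or}. For the required density
statement we compare the motion among small random scatterers with a Markov
chain. This idea comes from kinetic theory \cite{Ga}, \cite{KP}. In our
situation the unperturbed flow is arbitrary, so the scatterers themselves
have to prevent an orbit from meeting one of them twice.

The proof of Theorem~\ref{thm:billiard} is independent and much shorter.
It starts from P.~Herbrich's discovery \cite{He} that a connected manifold
can be Dirichlet isospectral to a disconnected one. We join the components
by pieces through which no billiard orbit passes from one component to
another, in the spirit of Penrose's unilluminable room (see \cite{Ra}).
Ergodicity then follows from a theorem of K.~Burns and M.~Gerber \cite{BG}.

Section~\ref{sec:isosp} contains the definition of $M$ and $M'$ and the
proof of their isospectrality. In Section~\ref{sec:control} we verify a
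controllability property of $M$, from which we derive generic ergodicity in
Section~\ref{sec:erg}. The billiards are treated in
Section~\ref{sec:billiard}.

\section{Isospectral quotients of torus bundles}
\label{sec:isosp}

\begin{notation}
\label{not:flat}
Let $(Y,h)$ be a smooth closed Riemannian manifold of dimension~$d$. By a
\emph{flat bundle} over $Y$ we mean a bundle $E\to Y$ with closed, possibly
disconnected fibers and locally constant transition functions, together
with a smooth family of metrics on the fibers. The metrics need not be
parallel. In a local trivialization we write points of $T^*E$ as
$(y,p,\xi)$, where $p\in T_y^*Y$ and $\xi$ is a point of the cotangent
bundle of the fiber. Let $2K(y,\xi)$ be the squared norm of $\xi$. For
$V\in C^1(Y)$ let $g_V$ be the metric on $E$ with Hamiltonian
\[
H_V=\tfrac12e^{-2V(y)}|p|_h^2+K(y,\xi).
\]
\end{notation}

\begin{notrems}\
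\label{not:tree}
\begin{itemize}
\item[(i)]
A \emph{superbase} of $\Z^2$ is a set $\{\pm v_1,\pm v_2,\pm v_3\}$, where
$v_1,v_2$ is a basis and $v_1+v_2+v_3=0$. Join two superbases by an edge if
they share a basis. The resulting graph is a trivalent tree
\cite[Lecture~1]{Co}. To each vertex we assign the positive definite
quadratic form
\[
Q(\mu)=\mu(v_1)^2+\mu(v_2)^2+\mu(v_3)^2,\qquad \mu\in(\R^2)^*.
\]
\item[(ii)]
The group $\Gamma:=\{\gamma\in\SL(2,\Z)\mid\gamma\equiv\Id\bmod 3\}$ is
torsion free and of finite index. It therefore acts freely on the tree, and
the quotient is a finite graph. Replacing the vertices of this graph by
three-holed spheres and its edges by cylinders, we get a closed connected
surface~$\Sigma$. Let $\tilde\Sigma\to\Sigma$ be the $\Gamma$-covering
which is built in the same way from the tree.
\item[(iii)]
For $\zeta$ in a three-holed sphere of $\tilde\Sigma$ let $Q_\zeta$ be the
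form of the corresponding vertex. On a cylinder joining the forms $Q$ and
$Q'$ let $Q_\zeta=(1-t)Q+tQ'$. Here $t$ is a smooth monotone function of
the height, equal to $0$ and $1$ near the two ends, and lifted
from~$\Sigma$. Then $Q_{\gamma\zeta}(\mu)=Q_\zeta(\mu\circ\gamma)$ for
$\gamma\in\Gamma$.
\end{itemize}
\end{notrems}

\begin{lemma}
\label{lem:connected}
If $\mu$ vanishes on no nonzero vector of $\Z^2$, then the set
$\{\zeta\in\tilde\Sigma\mid Q_\zeta(\mu)<1\}$ is empty or connected.
\end{lemma}

\begin{proof}
If we leave a vertex along the edge $\{\pm v_1,\pm v_2\}$, then $Q(\mu)$
changes by $\mu(v_1-v_2)^2-\mu(v_1+v_2)^2=-4\mu(v_1)\mu(v_2)$. Among three
nonzero numbers with sum zero, exactly one pair has positive product. So
each vertex has one lower and two higher neighbors. It follows that on any
embedded path in the tree, $Q(\mu)$ attains its maximum at an endpoint.
\end{proof}

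\begin{example}
\label{exple}
Let $d\ge6$ and write $T^k=(\R/2\pi\Z)^k$. Endow
$\hat Y:=\Sigma\times T^{d-2}$ with the product of any smooth metric on
$\Sigma$ and the standard flat metric. The map
\[
\iota(\zeta,\varphi_0,\varphi_1,\varphi_2,\varphi_3,\ldots)
:=(\zeta,\varphi_0,\varphi_2,\varphi_1,\varphi_3+\pi,\ldots),
\]
which fixes the remaining coordinates, is a free isometric involution. Let
$(Y,h)$ be the quotient $\hat Y/\iota$. Define
\[
X:=\Gamma\backslash\bigl(\tilde\Sigma\times T^{d-2}\times T^2
\times\R^2/\Z^2\bigr),\qquad
\gamma(\zeta,\varphi,\theta,x)=(\gamma\zeta,\varphi,\theta,\gamma x).
\]
Choose a nonconstant smooth map $A:\tilde\Sigma\to\R^2$ with
$A(\gamma\zeta)=\gamma A(\zeta)$, for instance one supported in the orbit
of a small disc. Let $p_1,p_2,\mu$ be the momenta dual to
$\theta_1,\theta_2,x$, and put
\begin{gather*}
\eta_1:=p_1-\mu(A(\zeta))\cos\theta_1,\qquad \eta_2:=p_2,\qquad
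c_i:=2+\cos\varphi_i\cos2\theta_i\quad(i=1,2),\\
2K:=(2+\cos\varphi_0)\,Q_\zeta(\mu)+c_1\eta_1^2+c_2\eta_2^2.
\end{gather*}
The function $K$ is $\Gamma$-invariant and makes $X$ a flat bundle over~$Y$.
The maps
\begin{align*}
\tau(\zeta,\varphi,\theta_1,\theta_2,x)
&:=(\zeta,\varphi,\theta_1+\pi,-\theta_2,-x),\\
\tau'(\zeta,\varphi,\theta_1,\theta_2,x)
&:=(\zeta,\varphi,-\theta_1,\theta_2+\pi,-x)
\end{align*}
are free involutions of $X$. They send $(\eta_1,\eta_2,\mu)$ to
$(\eta_1,-\eta_2,-\mu)$ and to $(-\eta_1,\eta_2,-\mu)$, respectively, and
so they preserve~$K$. Thus
\[
M:=X/\tau\quad\text{and}\quad M':=X/\tau'
\]
are flat bundles over $Y$. They are closed connected manifolds of dimension
$d+4$, and exchanging $\theta_1$ with $\theta_2$ gives a diffeomorphism
between them.
\end{example}

\begin{proposition}
\label{prop:isosp}
For every $V\in C^1(Y)$, the manifolds $(M,g_V)$ and $(M',g_V)$ are
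isospectral.
\end{proposition}

\begin{proof}
View functions on $X$ as $\Gamma$-invariant functions
$f=\sum_k f_k(\zeta,\varphi,\theta)e^{2\pi ik(x)}$, where $k$ runs through
the integer row vectors. The coefficients of the metric do not depend
on~$x$. Hence the different modes are orthogonal both in $L^2$ and for the
Dirichlet energy. Write $L^2(X)=\cH_0\oplus\cH_1$, where $\cH_0$ consists
of the functions which are independent of~$x$. Both summands are invariant
under the Laplacian and under $\tau^*$ and $\tau'^*$. In each of them we
compare the spectra on the fixed spaces of these two involutions.

For $k\ne0$ divide $k$ by the positive greatest common divisor of its
entries and reduce modulo three. Let $j(k)\in\{\pm1\}$ be the first nonzero
entry of the result. Then
\[
j(k\circ\gamma)=j(k)\quad\text{for }\gamma\in\Gamma,\qquad j(-k)=-j(k).
\]
By the first identity, multiplication of $f_k$ by $j(k)$ defines a unitary
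involution $J$ of~$\cH_1$. It preserves the energy, so it commutes with the
Laplacian. Since $\tau^*$ and $\tau'^*$ exchange the modes $k$ and $-k$,
the second identity shows that $J$ anticommutes with both of them.
Therefore, in each eigenspace of the Laplacian on $\cH_1$, the fixed spaces
of $\tau^*$ and of $\tau'^*$ both have half the dimension.

The elements of $\cH_0$ are functions on $\hat Y\times T^2$. Their energy
density is
$e^{-2V}|d_yf|^2+c_1|\partial_{\theta_1}f|^2+c_2|\partial_{\theta_2}f|^2$,
and the volume density is
\[
e^{d\cdot V}(c_1c_2\det Q_\zeta)^{-1/2}(2+\cos\varphi_0)^{-1}.
\]
Neither expression involves $A$. Both are invariant under the map
$(y,\theta_1,\theta_2)\mapsto(\iota y,\theta_2,\theta_1)$, and this map
conjugates the involutions of $\hat Y\times T^2$ induced by $\tau$
and~$\tau'$. So the two spectra agree on $\cH_0$ as well.
\end{proof}

\begin{lemma}
\label{lem:wall}
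For every $V\in C^1(Y)$, the sign of $p_2$ is constant along each geodesic
of $(X,g_V)$. The sets $\{p_2>0\}$ and $\{p_2<0\}$ descend to disjoint open
invariant subsets of measure $\frac12$ of the unit cotangent bundle
of~$M'$.
\end{lemma}

\begin{proof}
Hamilton's equations give
$\dot p_2=p_2^2\cos\varphi_2\sin2\theta_2$, which proves the first claim.
The involution $\tau'$ preserves $p_2$, and reversing all momenta exchanges
the two sets.
\end{proof}

\section{Controllability}
\label{sec:control}

\noindent
The involution $\tau$ reverses $p_2$, so the obstruction of
Lemma~\ref{lem:wall} is absent on~$M$. We now show that no other
obstruction remains if one is free to steer in the base. For a function
$f(y,\xi)$ we denote by $X_f$ its Hamiltonian vector field in the
variable~$\xi$.

\begin{definition}
\label{def:control}
Let $E\to Y$ be a flat bundle and $\Omega:=\{(y,\xi)\mid 2K(y,\xi)<1\}$.
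We call $E$ \emph{controllable} if every $u\in L^\infty(\Omega)$ which
satisfies $\partial_yu=0$ and $X_Ku=0$ in the sense of distributions is
constant almost everywhere. Here $\partial_y$ is taken at fixed $\xi$ in a
flat trivialization. Note that the condition does not involve~$h$.
\end{definition}

\begin{proposition}
\label{prop:control}
The flat bundle $M\to Y$ of Example~$\ref{exple}$ is controllable.
\end{proposition}

\begin{proof}
Let $u$ be as in the definition. We lift it to the $\Gamma$-covering of $X$
and write $y=(\zeta,\varphi)$. Let $\cA$ be the collection of locally
defined smooth functions $f$ with $X_fu=0$. It contains $K$. It is closed
under Poisson brackets and under $\partial_y$, because the vector fields
annihilating $u$ form a Lie algebra. With $f_1,\ldots,f_k$ it also contains
every smooth function of $y,f_1,\ldots,f_k$.

For $i=0,1,2$ the function $K$ is affine in $\cos\varphi_i$. The
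coefficient of $\cos\varphi_i$ equals
$-\sin\varphi_i\,\partial_{\varphi_i}K-\cos\varphi_i\,\partial_{\varphi_i}^2K$.
Hence $\cA$ contains
\[
Q_\zeta(\mu),\qquad \eta_1^2\cos2\theta_1,\qquad \eta_2^2\cos2\theta_2,
\qquad\text{and then also}\quad \eta_1^2+\eta_2^2.
\]
The first of these functions shows that the Fourier coefficients $u_k$ of
$u$ with respect to $x$ satisfy $k(\partial Q_\zeta/\partial\mu)\,u_k=0$.
For $k\ne0$ the first factor is nonzero almost everywhere. So $u$ is
independent of~$x$.

The pairs $(\theta_1,\eta_1)$ and $(\theta_2,\eta_2)$ satisfy the canonical
commutation relations. Taking repeated brackets with $\eta_1^2+\eta_2^2$, we
find that $\cA$ contains
\[
\eta_i^2\cos2\theta_i,\qquad \eta_i^3\sin2\theta_i,\qquad
\eta_i^4\cos2\theta_i,\qquad \eta_i^5\sin2\theta_i.
\]
Near a point with $\eta_i\ne0$, a quotient of two of these functions
gives~$\eta_i^2$. So $\eta_i$ and $\theta_i$ belong to $\cA$ there. We use
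the coordinates $(y,\theta,\eta,x,\mu)$. Up to sign and modulo
$\partial_x$, the Hamiltonian vector fields of $\eta_i$ and $\theta_i$ are
$\partial_{\theta_i}$ and $\partial_{\eta_i}$. Fix the signs
$\sigma=(\sigma_1,\sigma_2)$ of $\eta_1,\eta_2$. On the corresponding part
of $\Omega$, the function $u$ is then equal to a function $u_\sigma(y,\mu)$
defined on
\[
\{(y,\mu)\mid(2+\cos\varphi_0)\,Q_\zeta(\mu)<1\},
\]
and $\partial_yu_\sigma=0$. For almost every $\mu$ the slice of this set is
empty or connected: first move $\varphi_0$ to $\pi$, and then use
Lemma~\ref{lem:connected}. Thus $u_\sigma$ depends on $\mu$ only. Extended
by zero where the slice is empty, it is a $\Gamma$-invariant measurable
function on $(\R^2)^*$. Every lattice in $\SL(2,\R)$ acts ergodically on
the plane with Lebesgue measure; this is the dual form of the ergodicity of
the horocycle flow \cite{Mo}. So $u_\sigma$ is constant.

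For either sign of $\eta_2$ there are points of $\Omega$ with $\eta_1=0$,
$\cos\theta_1\ne0$ and $\mu\circ dA\ne0$. At such a point, a variation of
$\zeta$ with $\xi$ fixed crosses the hypersurface $\{\eta_1=0\}$
transversally. Since $\partial_yu=0$, the constant $u_\sigma$ does not
depend on~$\sigma_1$. Since $u$ is $\tau$-invariant, it does not depend on
$\sigma_2$ either.
\end{proof}

\section{Ergodicity of geodesic flows on flat bundles}
\label{sec:erg}

\noindent
Fix $\alpha\in(0,\frac12)$, choose $\beta$ with
$\max\{\alpha,\frac14\}<\beta<\frac12$, and put $\delta:=(1-2\beta)/30$.
In this section $E\to Y$ is a controllable flat bundle whose base has
dimension $d$ with
\begin{equation}
\label{dim}
\delta(d-1)>4.
\end{equation}
Let $\cV$ be the closure of $C^\infty(Y)$ in $C^{1,\alpha}(Y)$.

\begin{proposition}
\label{prop:generic}
For all $V$ in a residual subset of $\cV$, the metric $g_V$ is regular and
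its geodesic flow is ergodic.
\end{proposition}

\begin{notrems}\
\label{not:phase}
\begin{itemize}
\item[(i)]
We use $h$ to identify $T^*Y$ with $TY$. Putting $v:=e^{-V}p$, we identify
the unit cotangent bundle of each $g_V$ with
$S:=\{(y,v,\xi)\mid|v|^2+2K=1\}$. Write $v=sw$, where $s:=\sqrt{1-2K}$ and
$|w|=1$. Up to null sets, $S$ is the compact space $Z$ of all
$z=(y,w,\xi)$ with $|w|=1$ and $2K\le1$. The Liouville probability measure
$\lambda_V$ is proportional to $e^{d\cdot V}s^{d-2}\,dy\,dw\,d\xi$.
\item[(ii)]
Where $s>0$, we parametrize orbits by the $h$-arclength $l$ of their
projections to~$Y$. Then $dl=e^{-V}s\,dt$, and Hamilton's equations become
\begin{equation}
\label{geod}
y'=w,\qquad \frac{\nabla w}{dl}=\nabla^\perp V-s^{-2}\,\nabla_y^\perp K,
\qquad \xi'=e^Vs^{-1}X_K,
\end{equation}
where $\perp$ denotes the component orthogonal to~$w$. Let $\Phi^l$ be the
local flow of \eqref{geod} for $V=0$. It preserves the probability measure
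$\nu$ which is proportional to $s\lambda_0$.
\item[(iii)]
If $g_V$ is regular and $f\in C(S)$, let $f^*$ be the time average of $f$
along the geodesic flow of $g_V$, and put
$D_V(f):=\|f^*-\int f\,d\lambda_V\|_{L^1(\lambda_V)}$.
\end{itemize}
\end{notrems}

The main work lies in the following approximation statement.

\begin{proposition}
\label{prop:approx}
Given $f_1,\ldots,f_k\in C(S)$ and $\vartheta>0$, there is
$V\in C^\infty(Y)$ with $\|V\|_{C^{1,\alpha}}<\vartheta$ and
$D_V(f_i)<\vartheta$ for all~$i$.
\end{proposition}

The function $V$ will be a sum of bumps of radius $r$ with random signs.
Put
\[
\eps:=r^{1+\beta},\qquad \ell:=r^{1-\delta},\qquad n:=\lfloor r^{-4}\rfloor.
\]
All limits refer to $r\to0$. Constants $c,C>0$ may depend on $E,h,\beta$
and on the profile of the bumps. Error terms are uniform in the orbit and
in the signs. We begin by placing the bumps in such a way that every short
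geodesic segment meets them with the same statistics.

\begin{lemma}
\label{lem:centers}
There are $\varrho>0$ and, for each small $r$, a $3r$-separated finite set
$\{y_i\}\subset Y$ with the following properties.
\begin{itemize}
\item[(i)] $r^d\sum_i\delta_{y_i}\to\varrho\vol_h$ weakly.
\item[(ii)] Write the position of $y_i$ in a normal coordinate system as
$(t_i,-rb_i)\in\R\times\R^{d-1}$. Then for every $G\in C_c(\R^{d-1})$, and
uniformly over all normal coordinate systems of $Y$,
\[
\frac r\ell\sum_{0\le t_i\le\ell}G(b_i)\to\varrho\int G(b)\,db.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take a Poisson process of intensity $r^{-d}\vol_h$ and delete every point
which has another point within distance~$3r$. The remaining process has
intensity $(\varrho+o(1))r^{-d}\vol_h$, where $-\log\varrho$ is the volume
of the Euclidean ball of radius three. Its restrictions to sets more than
$6r$ apart are independent. By Chebyshev's inequality, (i) holds in
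probability for each test function.

Fix a Lipschitz function $G$ and a coordinate system. Cutting $[0,\ell]$
into intervals of length $r$ splits the sum in (ii) into about
$r^{-\delta}$ uniformly bounded terms. These fall into a bounded number of
families, each consisting of independent terms. By Hoeffding's inequality,
the left side of (ii) deviates from the right side by more than a given
amount with probability at most $C\exp(-cr^{-\delta})$. It suffices to test
the orthonormal frames in an $r^2$-net, and their number is polynomial
in~$1/r$. A diagonal argument over countable dense sets of test functions
completes the proof.
\end{proof}

\begin{notrems}\
\label{not:bumps}
\begin{itemize}
\item[(i)]
Fix a smooth radial function $\chi\ge0$ on $\R^d$, not identically zero
and supported in $\{|x|<\frac12\}$. Let $B_i$ be the ball of radius $r$
about~$y_i$. On it we use the coordinate $x:=r^{-1}\exp_{y_i}^{-1}y$, and
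we put $\chi_i(y):=\chi(x)$. For a family $\omega$ of signs
$\omega_i=\pm1$ let
\[
V_\omega:=\eps\sum_i\omega_i\chi_i.
\]
Then $\|V_\omega\|_{C^{1,\alpha}}=O(r^{\beta-\alpha})$ and
$|\nabla V_\omega|=O(r^\beta)$.
\item[(ii)]
Let $\cS_i\subset Z$ be the set of \emph{entrances} into $B_i$, that is,
of points with $y\in\partial B_i$, $s>0$, and $w$ pointing strictly
inward. Let $\cS:=\bigcup\cS_i$. The \emph{impact vector} $b$ of an
entrance is the component of $x$ orthogonal to~$w$. The flux of
$\lambda_{V_\omega}$ through $\cS$ has total mass $O(1/r)$. On $\cS_i$ it
is proportional to $(1+o(1))s^{d-1}\,db\,dw\,d\xi$. Its normalization
$\nu_r$ does not depend on $\omega$, and by Lemma~\ref{lem:centers}(i) we
have $\nu_r\to\nu$ weakly.
\item[(iii)]
The first return map $\Theta_\omega$ of $g_{V_\omega}$ to $\cS$ is defined
almost everywhere, is invertible, and preserves~$\nu_r$. On $\cS_i$ it
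depends only on~$\omega_i$. Let $\Theta_+$ and $\Theta_-$ be the maps which
belong to the two constant families of signs.
\item[(iv)]
We call $z$ \emph{fast} if $s\ge r^\delta$. The entrances which are not
fast have $\nu_r$-measure $O(r^{\delta(d-1)})$. By \eqref{geod} the
derivative $(s^2)'$ is bounded. So an orbit through a fast point satisfies
$s\ge r^\delta/2$ for arclength $O(r^{7\delta})$ in both directions, and
there its projection to $Y$ has curvature $O(r^{-2\delta})$. On this part
the direction changes by $o(1)$, and the squared distance from $y_i$ is
strictly convex within $2r$ of~$y_i$. Hence no ball is entered twice.
Moreover, each piece of length $\ell$ stays within
$O(r^{2-4\delta})=o(r)$ of a geodesic of~$h$. Let $z$ be a point of such a
piece and let $z_j$ be its entrances. Lemma~\ref{lem:centers}(ii) gives
\begin{equation}
\label{equi}
\frac r\ell\sum_jG(z_j,b_j)=\varrho\int_{b\perp w,\,|b|<1}G(z,b)\,db+o(1)
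\end{equation}
for every continuous~$G$. In particular, there are $(\varrho_0+o(1))/r$
entrances per unit length, where $\varrho_0>0$ is a constant.
\item[(v)]
For $b\perp w$ let $\kappa(b):=\int_\R\nabla^\perp\chi(b+tw)\,dt$. This is
the gradient of a nonzero radial function of $b$ with compact support. If
$\Pi$ is the orthogonal projection onto $w^\perp$, then
\begin{equation}
\label{moments}
\int\kappa\otimes\kappa\,db=c\,\Pi,\qquad
\int\kappa\otimes b\,db=-\Bigl(\int\chi\Bigr)\Pi .
\end{equation}
\end{itemize}
\end{notrems}

\begin{lemma}
\label{lem:kick}
Let $z\in\cS_i$ with $s\ge r^\delta/2$, and let $|a|\le\eps$. Consider the
orbit of $z$ for $V=a\chi_i$. Let $z^a$ be the point such that, just after
leaving $B_i$, this orbit is given by $l\mapsto\Phi^l(z^a)$. Then in the
coordinates $(y,w,\xi)$,
\[
z^a=z+a\bigl(O(r),\ \kappa(b)+o(1),\ o(1)\bigr)+O(a^2),
\]
where the coefficient of $a$ does not depend on~$a$.
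\end{lemma}

\begin{proof}
On $\{s\ge r^\delta/4\}$, the right side of \eqref{geod} for $V=0$ and its
first two derivatives are $O(r^{-6\delta})$. Use the variables $(x,w,\xi)$
and the parameter $l/r\in[0,3]$. Then the equations for $V=a\chi_i$ differ
from
\begin{equation}
\label{model}
x'=w,\qquad w'=a\nabla^\perp\chi(x),\qquad \xi'=0
\end{equation}
by $O(r^{1-6\delta})$ in the $C^2$ norm with respect to $(x,w,\xi,a)$. For
\eqref{model}, the derivative of $z^a$ at $a=0$ is $(O(1),\kappa(b),0)$.
The claim follows from smooth dependence on parameters and Taylor's
formula.
\end{proof}

Let $\sigma_0,\sigma_1,\ldots$ be independent fair signs, and let $z_0$ be
independent of them with distribution~$\nu_r$. Then
$z_{j+1}:=\Theta_{\sigma_j}(z_j)$ defines a stationary Markov chain
on~$\cS$. It describes an orbit for which the sign of a bump is drawn anew
at every entrance. The statements of \ref{not:bumps}(iv) hold for these
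orbits, too.

\begin{lemma}
\label{lem:fresh}
With probability $1-o(1)$, the points $z_0,\ldots,z_n$ lie in pairwise
different sets~$\cS_i$.
\end{lemma}

\begin{proof}
Let $m:=\lfloor r^{7\delta-1}\rfloor$. We claim that for every fast $z_0$
and every $i$,
\begin{equation}
\label{anti}
\PP(z_m\in\cS_i\mid z_0)\le Cr^{9\delta d/4-1}.
\end{equation}
This implies the lemma. Indeed, by stationarity and \eqref{dim}, all of
$z_0,\ldots,z_n$ are fast with probability
$1-O(nr^{\delta(d-1)})=1-o(1)$. In that case $z_j$ and $z_k$ belong to
different balls for $0<k-j\le m$, by \ref{not:bumps}(iv). For $k-j>m$ we
condition on $z_0,\ldots,z_{k-m}$ and apply \eqref{anti}. The sum over all
pairs is $O(n^2r^{9\delta d/4-1})$, which is $o(1)$ because $\delta d>4$.

To prove \eqref{anti}, use normal coordinates at the footpoint of~$z_0$.
Let $y(l)$ be the random path in $Y$ and $l_j$ the parameter of~$z_j$. We
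have $cr^{7\delta}\le l_m\le Cr^{7\delta}$. If $z_m\in\cS_i$, then
$|y(L)-y_i|\le3r$ for one of $O(1/r)$ values $L\in r\Z$ comparable
to~$r^{7\delta}$. So it suffices to show, for each such $L$, that
\begin{equation}
\label{anti2}
\PP(|y(L)-y_i|\le3r)\le Cr^{9\delta d/4}.
\end{equation}

We first approximate $y(L)$ by a martingale. Let $0\le l\le L$. Since
$Lr^{-6\delta}\to0$, we have $D\Phi^l=\Id+o(1)$ and $D^2\Phi^l=o(1)$ near
our orbit. Integrating $y'=w$, we see that the $y$-component of
$D\Phi^l(\dot y,\dot w,\dot\xi)$ is
$\dot y+l\dot w+o(l)|(\dot y,\dot w,\dot\xi)|$. Let $a_j$ be the footpoint
of $\Phi^{L-l_j}(z_j)$; this is where the orbit would arrive if it met no
more bumps. As long as $L-l_j\ge r^{1-2\delta}$, Lemma~\ref{lem:kick} gives
\[
a_{j+1}-a_j=\eps\sigma_je_j+O(\eps^2),\qquad
e_j=(L-l_j)\bigl(\kappa(b_j)+o(1)\bigr),
\]
where $e_j$ is determined by $\sigma_0,\ldots,\sigma_{j-1}$. Let $\Pi$ be
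the projection onto the orthogonal complement of the initial direction. For
$0\le q\le q_*:=\lfloor(L-r^{1-2\delta})/\ell\rfloor$ put
\[
\mathsf M_q:=\Pi\Bigl(a_0-y_i+\eps\sum_{l_j<q\ell}\sigma_je_j\Bigr)
\in\R^{d-1}.
\]
This is a martingale for the filtration generated by the signs used before
arclength~$q\ell$. The errors $O(\eps^2)$ add up to $O(\eps^2/r)=o(r)$. The
bumps entered after $q_*\ell$ move $y(L)$ by
$O(r^\beta r^{2-4\delta})=o(r)$. Hence
\begin{equation}
\label{final}
\mathsf M_{q_*}=\Pi(y(L)-y_i)+o(r).
\end{equation}
The increments $\mathsf M_{q+1}-\mathsf M_q$ are
$O(\eps r^{-\delta})=o(r)$. The conditional covariance of such an increment
is the conditional expectation of $\eps^2\sum\Pi e_j\otimes\Pi e_j$, summed
over $q\ell\le l_j<(q+1)\ell$. Formula \eqref{equi} holds for every choice
of signs. Together with \eqref{moments} it shows that this covariance is
$v_q(\Id+o(1))$, with the deterministic numbers
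\[
v_q=c\,\eps^2\,\frac\ell r\,(L-q\ell)^2,\qquad
\sum_{q<q_*}v_q\ge c'\eps^2L^3/r\ge c''r^{2-9\delta}.
\]

Now let $\gamma:=d/4$ and $W(x):=(r^2+|x|^2)^{-\gamma}$ on $\R^{d-1}$. Then
\[
\operatorname{tr}D^2W\le-2\gamma(d-3-2\gamma)\,W^{1+1/\gamma},\qquad
|D^2W|+r|D^3W|\le CW^{1+1/\gamma},
\]
and $d-3-2\gamma>0$. Put $W_q:=\EE\,W(\mathsf M_q)$. Taylor's formula and
Jensen's inequality yield, for small $r$,
\[
W_{q+1}\le W_q-c\,v_q\,\EE\bigl(W(\mathsf M_q)^{1+1/\gamma}\bigr)
\le W_q-c\,v_qW_q^{1+1/\gamma}.
\]
Thus $W_{q+1}^{-1/\gamma}\ge W_q^{-1/\gamma}+cv_q/\gamma$, and so
$W_{q_*}\le Cr^{-(2-9\delta)\gamma}$. By Markov's inequality,
$\PP(|\mathsf M_{q_*}|\le4r)\le(17r^2)^\gamma W_{q_*}\le Cr^{9\delta\gamma}$.
In view of \eqref{final}, this proves \eqref{anti2}.
\end{proof}

The next lemma is the only place where controllability is used.

\begin{lemma}
\label{lem:limit}
Let $u_r$ be uniformly bounded measurable functions on $\cS$ such that
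$\|u_r\circ\Theta_\pm-u_r\|_{L^2(\nu_r)}=O(r^2)$ for both signs. Then
$\int u_rF\,d\nu_r\to0$ for every $F\in C(Z)$ with $\int F\,d\nu=0$.
\end{lemma}

\begin{proof}
Any weak limit point of $u_r\nu_r$ has the form $u\nu$ with $u$ bounded.
We must show that $u$ is constant. Since $\Theta_-$ preserves $\nu_r$, we
have
\begin{equation}
\label{shift}
\int u_r\cdot(G\circ\Theta_-^k)\,d\nu_r=\int u_rG\,d\nu_r
+O(kr^2\|G\|_\infty).
\end{equation}
Let $\psi$ be a smooth function with compact support in $\{s>0\}$, and fix
a small $l>0$. For $k=\lfloor\varrho_0l/r\rfloor$, it follows from
\eqref{geod} and \eqref{equi} that
$\psi\circ\Theta_-^k-\psi\circ\Phi^l\to0$ uniformly on~$\cS$. So
\eqref{shift} shows that $u$ is invariant under the local flow~$\Phi$.

Next consider $R:=\Theta_-^{-1}\circ\Theta_+$. This map preserves $\nu_r$,
and $\|u_r\circ R-u_r\|_{L^2}=O(r^2)$. For $z\in\cS_i$, the point $Rz$ is
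the entrance into $B_i$ which has, for the sign $-$, the same exit as $z$
has for the sign~$+$. Suppose that $s$ is bounded away from zero. If
$|b|\ge\frac34$, then the orbit misses the bump and $Rz=z$. Otherwise it
crosses $\partial B_i$ uniformly transversally. Comparison with
\eqref{model}, as in Lemma~\ref{lem:kick}, shows that up to errors
$o(\eps)$ the map $R$ fixes $y$ and $\xi$ and acts by
\[
w\mapsto w+2\eps\kappa(b),\qquad b\mapsto b-2\eps\la\kappa(b),b\ra w.
\]
The second formula holds because a passage through the bump in
\eqref{model} preserves the angular momentum $b\wedge w$, and because
$\la b,w\ra=0$.

Let $e$ be a smooth vector field on $Y$ and put
$\Psi:=\psi(z)\la b,e(y)\ra$ on~$\cS$. Then
$(\Psi\circ R-\Psi)/(2\eps)=G(z,b)+o(1)$ uniformly, where
\[
G(z,b):=\la\nabla_w\psi,\kappa(b)\ra\la b,e\ra
-\psi\,\la\kappa(b),b\ra\la w,e\ra.
\]
Since $\int u_r(\Psi\circ R-\Psi)\,d\nu_r=O(r^2)=o(\eps)$, we obtain
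$\int u_rG\,d\nu_r\to0$. By \eqref{shift} we may replace $G$ here by its
average over the first $\lfloor r^{-2\delta}\rfloor$ iterates
of~$\Theta_-$. By \eqref{equi} this average converges uniformly to the mean
value of $G(z,\cdot)$. By \eqref{moments} the mean value is a fixed nonzero
multiple of
\[
\la\nabla_w\psi,e\ra-(d-1)\la w,e\ra\psi=\dive_w(\psi\,e^\perp),
\]
where the divergence is taken on the unit sphere. Thus
$\int u\dive_w(\psi e^\perp)\,d\nu=0$ for all $\psi$ and~$e$. The density
of $\nu$ does not depend on $w$, and hence neither does~$u$.

Invariance under $\Phi$ now reads $w\cdot\partial_yu+s^{-1}X_Ku=0$. The
parts of this equation which are odd and even in $w$ give $\partial_yu=0$
and $X_Ku=0$. By controllability, $u$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:approx}$]
Let the $\omega_i$ be independent fair signs. It suffices to prove that
$\EE\,D_{V_\omega}(f)\to0$ for each real $f\in C(S)$. The densities
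$d\lambda_{V_\omega}/d\lambda_0$ tend to one uniformly, and $D_V$ is
$2$-Lipschitz on $L^1(\lambda_V)$. We may therefore assume that $f$ has
compact support in $\{s>0\}$ and that $\int f\,d\lambda_0=0$. Then
$F:=f/s$ is continuous on $Z$, and $\int F\,d\nu=0$.

Let $Pu:=\frac12(u\circ\Theta_++u\circ\Theta_-)$ be the transition operator
of the Markov chain, and put $u_r:=2n^{-2}\sum_{j<n}(n-j)P^jF$. These
functions are uniformly bounded, and $\|Pu_r-u_r\|_\infty=O(1/n)$. So in
$L^2(\nu_r)$ we have
\[
\sum_\pm\|u_r\circ\Theta_\pm-u_r\|^2=4\la u_r-Pu_r,u_r\ra=O(r^4).
\]
By stationarity and Lemma~\ref{lem:limit},
\[
\EE\Bigl|\frac1n\sum_{j<n}F(z_j)\Bigr|^2=\la u_r,F\ra+O(1/n)\to0.
\]
Up to the first repetition of a ball, the orbit $(\Theta_\omega^jz_0)_j$
with random $\omega$ has the same law as the chain. By
Lemma~\ref{lem:fresh}, the same limit therefore holds for this orbit. Let
$F_\omega^*$ be the Birkhoff limit of $F$ under $\Theta_\omega$. Its $L^1$
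norm is at most that of any finite Birkhoff average. Hence
$\EE\|F_\omega^*\|_{L^1(\nu_r)}\to0$.

It remains to return to the flow. Cut an orbit of $g_{V_\omega}$ into
pieces of arclength~$\ell$. Suppose that a piece contains a point $z$ of
the support of~$f$. Then $\int f\,dt$ over this piece is
$\ell(F(z)+o(1))$. By \eqref{equi}, so is $(r/\varrho_0)\sum F(z_j)$,
summed over its entrances. On all other pieces both expressions vanish.
Since $dl/dt\le2$, we get almost everywhere
\[
f^*=(r/\varrho_0)\,N_\omega F_\omega^*+o(1),
\]
where $N_\omega$ is the mean number of entrances per unit time, and
$F_\omega^*$ is extended constantly along orbits. (The product is zero on
orbits without entrances.) The integral of $N_\omega|F^*_\omega|$ with
respect to $\lambda_{V_\omega}$ equals the integral of $|F^*_\omega|$ with
respect to the flux through $\cS$, whose mass is $O(1/r)$. Consequently
$D_{V_\omega}(f)\le C\|F_\omega^*\|_{L^1(\nu_r)}+o(1)$.
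\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:generic}$]
For $V\in\cV$, Hamilton's equations have a continuous right side, and all
their solutions conserve the energy. If $V_j\to V$, then by the
Arzel\`a--Ascoli theorem any sequence of unit speed solutions for the $V_j$
subconverges, locally uniformly in time, to a solution for~$V$. Let
$\cU_k$ be the set of those $V$ for which any two unit speed solutions with
the same initial value have distance less than $1/k$ for $|t|\le k$. This
set is therefore open, and it contains $C^\infty(Y)$. So the functions with
regular $g_V$ form a dense $G_\delta$ set $\cU=\bigcap\cU_k$. On $\cU$ the
flow depends continuously on~$V$. In particular it preserves $\lambda_V$,
by approximation with smooth functions.

For $f\in C(S)$ let $A_Tf$ be its average along the flow over $[0,T]$. By
the mean ergodic theorem,
\[
D_V(f)=\inf_{T>0}\Bigl\|A_Tf-\int f\,d\lambda_V\Bigr\|_{L^1(\lambda_V)}.
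\]
So $D_V(f)$ is upper semicontinuous in $V\in\cU$, and the sets
$\{V\in\cU\mid D_V(f)<1/k\}$ are open in~$\cU$. They are also dense: given
a smooth $V_0$, apply Proposition~\ref{prop:approx} with $e^{2V_0}h$ in
place of~$h$. Intersect these sets over all $k$ and over a countable dense
set of functions~$f$. On the resulting residual set all time averages are
constant almost everywhere, which means that the flow is ergodic.
\end{proof}

\begin{theorem}
\label{thm:main}
For every $\alpha\in(0,\frac12)$ and in every sufficiently large dimension,
there exist closed connected isospectral manifolds $M,M'$ with regular
metrics of class $C^{1,\alpha}$ such that the geodesic flow of $M$ is
ergodic, while that of $M'$ has two open ergodic components of
measure~$\frac12$.
\end{theorem}

\begin{proof}
Take Example~\ref{exple} with $d$ as in \eqref{dim}. By
Propositions~\ref{prop:control} and~\ref{prop:generic} there is $V\in\cV$
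such that $(M,g_V)$ is regular and has ergodic geodesic flow. Then
$(X,g_V)$ and $(M',g_V)$ are regular as well. By
Proposition~\ref{prop:isosp}, $M$ and $M'$ are isospectral. Each of the
invariant sets $\{p_2>0\}$ and $\{p_2<0\}$ in the unit cotangent bundle of
$X$ projects bijectively onto a set of full measure in that of~$M$. So the
flow is ergodic on both sets. The same then holds for their images over
$M'$, which are the two sets of Lemma~\ref{lem:wall}.
\end{proof}

\begin{remark}
\label{rem:smooth}
(i) We have not tried to keep the dimension small. For $\alpha\le\frac14$,
condition \eqref{dim} can be met whenever $\dim M\ge250$.

(ii) The function $V$ is the only ingredient which is not smooth.
Proposition~\ref{prop:approx} gives a sequence of $C^\infty$ isospectral
pairs, converging in $C^{1,\alpha}$, along which $D_V(f)\to0$ on $M$ for
every continuous~$f$, while each geodesic of $M'$ stays in one half of the
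unit cotangent bundle. A single smooth metric $h$ on $Y$ for which $M$ is
ergodic would give a $C^\infty$ version of Theorem~\ref{thm:main}, because
Proposition~\ref{prop:isosp} and Lemma~\ref{lem:wall} hold for every~$h$.
We do not know whether there is one. In view of KAM theory, one should not
expect to find it by a genericity argument.
\end{remark}

\section{Isospectral billiards}
\label{sec:billiard}

\noindent
A \emph{monotone cap} in a surface is a rotationally symmetric closed disc
of nonnegative curvature which is bounded by a closed geodesic, and whose
curvature is a nondecreasing function of the distance from the boundary.
The following result builds on work of V.~Donnay \cite{Do}.

\begin{theorem}[\cite{BG}]
\label{thm:bg}
Suppose that a smooth closed connected surface has negative curvature
outside finitely many disjoint monotone caps, which do not cover it. Then
its geodesic flow is ergodic.
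\end{theorem}

\begin{notrems}\
\label{not:tile}
\begin{itemize}
\item[(i)]
Consider metrics $d\rho^2+f(\rho)^2d\phi^2$ on a disc, and prescribe the
curvature $k$ as a function of $t=\int_0^\rho f$. Then
$f'=1-\int_0^tk$. Choose $k$ smooth and nonincreasing, equal to $1$ on
$[0,\frac12]$, and with a simple zero $t_0$ such that $\int_0^{t_0}k=1$.
This gives a monotone cap which has curvature one for $\rho\le\pi/3$. Just
outside the cap, $f$ is strictly convex. We continue it as a strictly
convex function which, from some point on, is an exponential function. The
slope at that point can be taken as small as we like. So this disc can
replace the end of any hyperbolic cusp, after a constant rescaling of the
hyperbolic metric.
\item[(ii)]
Take a hyperbolic surface of genus zero and finite area whose boundary
consists of three closed geodesics $a_1,a_2,a_3$ and of a cycle of three
complete geodesics, consecutive ones being asymptotic. Each of its three
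spikes is half of a cusp. Replace their ends by halves of the disc
from~(i). The result is a smooth compact surface $P$ with four closed
boundary geodesics $a_0,\ldots,a_3$, whose metric extends smoothly by
reflection. Choose disjoint arcs $J_1,J_2,J_3\subset a_0$ of length $\pi/3$
near which the curvature equals one, one in each half cap.
\item[(iii)]
Let $H$ be a unit hemisphere with equator $\R/2\pi\Z$, and let
\[
I_1:=[0,\tfrac\pi3],\qquad I_2:=[\tfrac{2\pi}3,\pi],\qquad
I_3:=[\tfrac{4\pi}3,\tfrac{5\pi}3].
\]
Apart from endpoints, each pair of antipodal points of the equator has
exactly one point in $I_1\cup I_2\cup I_3$.
\end{itemize}
\end{notrems}

\begin{example}
\label{exple2}
Take copies $P_m$ of $P$ and $H_m$ of $H$, indexed by
$m\in\Z/4\Z=\{0,1,2,3\}$. Glue the arcs $I_1,I_2$ of $H_m$ to the arcs
$J_1,J_2$ of $P_m$, and glue the arc $I_3$ of $H_m$ to the arc $J_3$ of
$P_{m+1}$. We use the same three isometries for all~$m$.

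The surface $N$ is obtained by also gluing $P_0$ to $P_i$ along $a_i$ for
$i=1,2,3$. The surface $N'$ is obtained by instead gluing $P_j$ to $P_k$
along $a_i$ whenever $\{i,j,k\}=\{1,2,3\}$. These gluings are by the
identity of~$a_i$. Both surfaces are compact and connected, and their
metrics are smooth. Their boundaries are geodesic, except for corners of
interior angle $2\pi$ at the endpoints of the arcs.
\end{example}

\begin{theorem}
\label{thm:billiard}
There exist Dirichlet isospectral compact connected surfaces $N,N'$, with
smooth metrics and piecewise geodesic boundaries, such that the billiard
flow of $N$ is ergodic and that of $N'$ is not.
\end{theorem}

\begin{proof}
We use Example~\ref{exple2}. A function on either surface is a pair of
maps $u_P:P\to\R^4$ and $u_H:H\to\R^4$. Let $e_0,\ldots,e_3$ be the
standard basis, and let $C$ be the cyclic shift $(Cu)_m=u_{m+1}$. The space
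$H^1_0(N)$ consists of the pairs of class $H^1$ whose boundary values
satisfy
\[
u_H=u_P\text{ on }I_1\cup I_2,\qquad u_H=Cu_P\text{ on }I_3,\qquad
u_P\in\R(e_0+e_i)\text{ on }a_i\quad(i=1,2,3)
\]
and vanish elsewhere. For $H^1_0(N')$ the last condition is replaced by
$u_P\in\R(e_j+e_k)$. Define $U:\R^4\to\R^4$ by
$Ue_m:=\frac12(e_0+e_1+e_2+e_3)-e_m$. This map is orthogonal, commutes
with $C$, and sends $e_0+e_i$ to $e_j+e_k$. So
$(u_P,u_H)\mapsto(Uu_P,Uu_H)$ is a bijection from $H_0^1(N)$ to
$H_0^1(N')$ which preserves the $L^2$ norm and the energy. Thus $N$ and
$N'$ are Dirichlet isospectral.

Suppose that a billiard orbit enters a hemisphere at an interior point $x$
of an arc $I_i$, with velocity $v_t+v_n$ split into its tangential and
normal parts. After time $\pi$ it reaches $-x$ with velocity $-v_t-v_n$.
There it is reflected, by \ref{not:tile}(iii). After another time $\pi$ it
returns to $x$ with velocity $v_t-v_n$, and it re-enters the copy of $P$
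from which it came. So the hemisphere acts as a mirror with a delay
of~$2\pi$. Moreover, almost every unit vector over a hemisphere lies on
such an excursion, again by \ref{not:tile}(iii).

Consequently, up to null sets, the invariant sets of the billiard flow on
$N$ or $N'$ correspond to those of the billiard flow on the surface which
is glued from $P_0,\ldots,P_3$ alone. In the case of $N'$, the copy $P_0$
is a connected component of this surface, and it gives an invariant set of
measure~$\frac14$. In the case of $N$ the surface is connected. Its billiard
flow is a factor of the geodesic flow of its double, which is ergodic by
Theorem~\ref{thm:bg}.
\end{proof}

\end{document}
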